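\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\def\uu{\mathbf{u}}
\def\vvv{\mathbf{v}}
\def\xx{\mathbf{x}}
\def\TT{\mathbf{T}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{The minimal factor complexity of power-free sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The factor complexity of an infinite sequence counts its factors of each length $n$. By a theorem of Morse and Hedlund, an aperiodic sequence has at least $n+1$ of them. In 2019, Shallit and Shur began to study how small the complexity can be when the sequence avoids $\alpha$-powers. They conjectured that among square-free ternary sequences, the ternary Thue sequence has the fewest factors of every length. We prove that every square-free sequence has at least $3n$ factors of length $n$, and that the minimum over square-free ternary sequences is $3n+O(1)$. It follows that the conjecture is false and that no square-free sequence is minimal for all $n$. We also determine the minimum, over any alphabet, for the exponents between $\frac52$ and the critical exponent $\frac{5+\sqrt5}{2}$ of the Fibonacci sequence. It equals $2n$ for $\frac52<\alpha\leq3$ and $\bigl(\frac1{\alpha-2}+\frac2{\alpha-1}\bigr)n+O(1)$ for $3<\alpha<\frac{5+\sqrt5}{2}$.
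\end{abstract}

\section{Introduction}

Two classical ways to measure how far a sequence is from being periodic are to count its factors and to look at its repetitions. The {\em factor complexity} $p_\uu(n)$ is the number of distinct factors of length $n$ of a sequence $\uu$. The sequence is {\em $\alpha$-free} if each of its factors with period $q$ is shorter than $\alpha q$. For $\alpha=2$ and $\alpha=3$ one speaks of {\em square-free} and {\em cube-free} sequences.

Thue \cite{Thue} constructed square-free sequences over three letters. Morse and Hedlund \cite{MoHe} proved that $p_\uu(n)\geq n+1$ unless $\uu$ is eventually periodic. Since a sequence with few factors has to repeat them often, a stronger bound should hold for power-free sequences. Define the {\em minimal complexity}
$$
p_{d,\alpha}(n)=\min\{p_\uu(n):\ \uu \text{ is an $\alpha$-free sequence over at most $d$ letters}\}.
$$
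We call an $\alpha$-free sequence over at most $d$ letters {\em minimal} if its complexity equals $p_{d,\alpha}(n)$ for all $n$ simultaneously.

Shallit and Shur \cite{ShSh} initiated a systematic study of these notions. With $\tau=\frac{1+\sqrt5}{2}$, the following is known.
\begin{itemize}
\item For $\alpha\geq2+\tau$, the Fibonacci sequence is $\alpha$-free \cite{MiPi}. Its complexity is $n+1$, so it is minimal.
\item For $d=2$ and $2<\alpha\leq\frac73$, the Thue--Morse sequence is minimal. It ceases to be so when powers of exponent $\frac73$ are allowed \cite{ShSh}.
\item For $d=3$ and $\alpha=2$, if any sequence is minimal, then so is the ternary Thue sequence $\TT$, the fixed point of $\tt0\mapsto012$, $\tt1\mapsto02$, $\tt2\mapsto1$ \cite{ShSh}. Shallit and Shur conjectured that $\TT$ is indeed minimal.
\end{itemize}

A related line of research fixes the complexity function and minimizes the {\em critical exponent}, the supremum of the exponents of factors. The minimum is
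\begin{itemize}
\item $2+\tau$ for complexity $n+1$ \cite{CaDL};
\item $\frac52$ for complexity $2n$ \cite{OlSh};
\item $2.4808\ldots$ for complexity $2n+1$ \cite{ShSh,Cu}.
\end{itemize}
The introduction of \cite{DMP} gives references for other classes. These results prescribe the complexity at all lengths, so they do not bound $p_{d,\alpha}(n)$ from below for an individual $n$.

In this paper we show that, over any alphabet, a sequence with fewer than $3n$ factors of some length $n$ contains a square, and a sequence with fewer than $2n$ contains a cube. Both bounds are optimal. More precisely,
$$
p_{d,\alpha}(n)=\begin{cases}
3n+O(1)&\text{for }\alpha=2,\ d\geq3,\\
2n&\text{for }\frac52<\alpha\leq3,\ d\geq2,\\
\bigl(\frac1{\alpha-2}+\frac2{\alpha-1}\bigr)n+O(1)&\text{for }3<\alpha<2+\tau,\ d\geq2.
\end{cases}
$$
In each case we also decide whether a minimal sequence exists. In particular, the conjecture of Shallit and Shur fails.

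One step of our proof follows the way Dvo\v r\'akov\'a and Pelantov\'a \cite{DvPe} found the repetition threshold of episturmian sequences. They read the repetitions off the bispecial factors and their return words, following \cite{DDP}. They then write the resulting exponents as $2+\frac1{r-1}$, where $r$ is a ratio of consecutive lengths, and control $r$ by the largest possible growth rate of these lengths. A general power-free sequence has no such rigid description. However, a bound with slope $k$ can first fail only at a length where the complexity grows by less than $k$. At such a length there are few special factors, and the returns to them can be analysed completely. This occupies Sections \ref{sec:square} and \ref{sec:one}. The growth argument enters in Section \ref{sec:one}, where it shows that the complexity cannot grow by one forever.

The paper proceeds as follows. Section \ref{sec:prelim} collects the tools. Section \ref{sec:square} gives the lower bound for square-free sequences and Section \ref{sec:one} gives the lower bounds for $\alpha\geq3$. The matching constructions are in Section \ref{sec:constr}. The main theorem is assembled in Section \ref{sec:main}.

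\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notions}

All alphabets are finite. A word $z=z_1\cdots z_m$ has length $|z|=m$, and it has {\em period} $q\geq1$ if $z_i=z_{i+q}$ whenever both letters exist. The ratio $|z|/q$ is then an {\em exponent} of $z$. A word or sequence is {\em overlap-free} if each of its factors with period $q$ has length at most $2q$. The {\em asymptotic critical exponent} $E^*(\uu)$ is the supremum of those $\alpha$ for which $\uu$ has arbitrarily long factors with an exponent at least $\alpha$.

We will use two simple facts.
\begin{description}
\item[Property 1:] If a factor of length $m$ occurs at two positions at distance $q>0$, then the sequence has a factor of length $m+q$ with period $q$.
\item[Property 2:] If $z$ has period $q$ and $|z|\geq2q+k-1$, then every occurrence in $z$ of a word of length $k$ can be shifted by $q$, to the left or to the right, to another occurrence in $z$.
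\end{description}

A sequence is {\em recurrent} if each of its factors occurs infinitely often, and {\em aperiodic} if it is not eventually periodic. Power-free sequences are aperiodic. It is standard that for every sequence $\uu$ there is a recurrent sequence all of whose factors occur in $\uu$. {\em Lower bounds on the complexity of power-free sequences therefore need to be proved only for recurrent sequences.}

A factor $w$ is {\em right special} if $wa$ is a factor for at least two letters $a$. {\em Left special} factors are defined symmetrically, and a {\em bispecial} factor has both properties. When $\uu$ is clear from the context, we write $p=p_\uu$ and $s(n)=p(n+1)-p(n)$. For an aperiodic sequence, $s(n)\geq1$ for all $n\geq0$.

\subsection{Rauzy graphs}

Let $\uu$ be recurrent. The vertices of the {\em Rauzy graph} $\Gamma_n$ are the factors of length $n$. Each factor of length $n+1$ is an edge from its prefix to its suffix. Thus $\Gamma_n$ has $p(n+1)$ edges and
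\begin{equation}\label{eq:degrees}
s(n)=\sum_w(\deg^+w-1)=\sum_w(\deg^-w-1).
\end{equation}
The sequence $\uu$ traces an infinite walk that uses every edge infinitely often, so $\Gamma_n$ is strongly connected. We call a finite path {\em legal} if it occurs in this walk. Paths may repeat edges. A legal path $Z$ with $|Z|$ edges spells a factor of length $n+|Z|$.

\begin{lemma}\label{lem:gap}
Let $ZVZ$ be a legal path in $\Gamma_n$ with $|ZV|>0$, where $Z$ or $V$ may consist of a single vertex. If $\uu$ is square-free, then $|V|\geq n+1$. If $\uu$ is overlap-free, then $|V|\geq n$.
\end{lemma}
\begin{proof}
The factor spelled by $Z$ occurs twice at distance $q=|Z|+|V|$. By Property 1, there is a factor with period $q$ and length $q+n+|Z|=2q+n-|V|$.
\end{proof}

\subsection{Thue's sequences and uniform morphisms}

The Thue--Morse sequence is the fixed point of $\mu:\tt0\mapsto01$, $\tt1\mapsto10$ beginning with $\tt0$. It is overlap-free, and its set of factors is invariant under the exchange of letters. The ternary Thue sequence $\TT$ is square-free. Every binary word of length four contains a square. We need the following published results.

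\begin{theorem}[\cite{ShSh}]\label{thm:ShSh}
For all $i\geq0$ we have $p_\TT(2^i)=3\cdot2^i$ and $p_\TT(3\cdot2^i)=10\cdot2^i$. If some square-free ternary sequence has complexity $p_{3,2}(n)$ for all $n$, then $\TT$ has this property too.
\end{theorem}

\begin{theorem}[\cite{OlSh}]\label{thm:Rote}
There is a binary sequence with critical exponent $\frac52$ and with $2n$ factors of each length $n\geq1$.
\end{theorem}

A morphism is {\em $L$-uniform} if the image of each letter has length $L$.

\begin{theorem}[\cite{Bra}]\label{thm:Bra}
There is a uniform morphism from a six-letter alphabet to a three-letter alphabet that maps square-free words to square-free words.
\end{theorem}

Let $h$ be $L$-uniform and let $m\leq nL+1$. A factor of $h(\xx)$ of length $m$ is determined by a factor of $\xx$ of length $n+1$ and an offset in $\{0,\dots,L-1\}$. Hence
\begin{equation}\label{eq:uniform}
p_{h(\xx)}(m)\leq L\,p_\xx(n+1)\qquad\text{for } n=\lceil m/L\rceil .
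\end{equation}

\section{Complexity of square-free sequences}\label{sec:square}

The goal of this section is the bound $p(n)\geq3n$. The first lemma is well known; we include its short proof.

\begin{lemma}\label{lem:pairs}
A square-free sequence over $\{a,b,c\}$ contains all six words formed by two distinct letters.
\end{lemma}
\begin{proof}
Suppose that $ba$ does not occur. Two consecutive letters $c$ are then separated by $a$, $b$ or $ab$, so a suffix of the sequence is a concatenation of the blocks $ca$, $cb$, $cab$. No block follows itself.

The block $ca$ is followed by $cb$, as otherwise $caca$ appears. The block $cab$ is followed by $ca$, since $cab\cdot cb\cdot c$ contains $bcbc$. In particular, the block $ca$ occurs. The pair $ca\cdot cb$ is followed by $cab$, since the block $ca$ would force $ca\cdot cb\cdot ca\cdot cb$. Thus the sequence ends with $(ca\cdot cb\cdot cab)^\omega$, a contradiction.
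\end{proof}

The shapes of Rauzy graphs with $s(n)\leq2$ have been described before, see \cite{Rote,Leroy}. The following normal form leaves only a few cases.

Replace each vertex of $\Gamma_n$ with in-degree $i$ and out-degree $o$, where $(i,o)\neq(1,1)$, by a directed chain. The chain consists of $i-1$ {\em merging} vertices (two incoming edges, one outgoing) followed by $o-1$ {\em splitting} vertices (one incoming edge, two outgoing). The edges within the chain have length $0$, and the original edges are attached at the free places. Then suppress all vertices of type $(1,1)$, adding up the lengths of the edges.

By \eqref{eq:degrees}, the resulting graph $\Gamma$ has $s(n)$ merging and $s(n)$ splitting vertices. Its total length is $p(n+1)$. From now on $|Z|$ denotes the total length of a path $Z$ of $\Gamma$. The walk of $\uu$ lifts to $\Gamma$ and uses every edge infinitely often. Every non-empty closed path has positive length, so Lemma \ref{lem:gap} applies to the legal paths of $\Gamma$.

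Call an edge {\em central} if it leads from a merging vertex to a splitting vertex. Strong connectivity gives at least one central edge, and distinct central edges have no common vertex.

\begin{proposition}\label{pro:three}
Let $\uu$ be recurrent and aperiodic, let $s(n)\leq2$ and let $N\geq1$. Assume that in $\Gamma$
\begin{equation}\label{eq:G}
|V|\geq N\quad\text{for every non-empty legal path }ZVZ.
\end{equation}
Then $p(n+1)\geq3N$.
\end{proposition}
\begin{proof}
Taking $V$ empty in \eqref{eq:G}, we see that no non-empty legal path has the form $ZZ$. In particular, the walk is not eventually periodic.

If $s(n)=1$, then $\Gamma$ consists of a central edge and two edges leading from its end back to its beginning. The successive choices between these two edges form a square-free binary sequence, which is impossible. Hence $s(n)=2$, and $\Gamma$ has six edges.

\medskip\noindent
{\bf Case 1: one central edge.} Let $E$ be this edge, from $M_1$ to $S_1$, and let $M_2$ and $S_2$ be the other merging and splitting vertex. The edge $Y$ leaving $M_2$ is neither central nor a loop, so it ends at $M_1$. Similarly, the edge $X$ entering $S_2$ begins at $S_1$.

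The remaining edges $a,b,c$ lead from splitting to merging vertices. Exactly one of them is used between two consecutive passages through $E$. The walk is thus coded by a square-free sequence over $\{a,b,c\}$, to which Lemma \ref{lem:pairs} applies. Let $c$ be the edge that begins at $S_1$.
\begin{itemize}
\item Suppose that $c$ ends at $M_1$. Then $a$ and $b$ both lead from $S_2$ to $M_2$. Since $c$ and $ab$ occur in the coding, the paths
$$E\,(c)\,E,\qquad EX\,(aY)\,EX,\qquad YE\,(Xb)\,YE$$
are legal.
\item Suppose that $c$ ends at $M_2$. Name the other two edges so that $a$ leads from $S_2$ to $M_2$ and $b$ from $S_2$ to $M_1$. Since $a$, $ba$ and $ac$ occur in the coding, the paths
$$E\,(XaY)\,E,\qquad EX\,(b)\,EX,\qquad YE\,(c)\,YE$$
are legal.
\end{itemize}
In both situations the three paths in parentheses are edge-disjoint, and each has length at least $N$ by \eqref{eq:G}.

\medskip
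In the remaining cases there are two central edges $E_1,E_2$. Each of the other four edges leads from the end of a central edge to the beginning of a central edge. Strong connectivity leaves two possibilities.

\medskip\noindent
{\bf Case 2: edges $x$ from $E_1$ to $E_1$, $y$ from $E_2$ to $E_2$, $e$ from $E_1$ to $E_2$, and $f$ from $E_2$ to $E_1$.} The paths $E_1xE_1$ and $E_2yE_2$ are legal, so $|x|,|y|\geq N$. Neither $x$ nor $y$ is used twice in succession. If neither $E_1(eE_2f)E_1$ nor $E_2(fE_1e)E_2$ were legal, the walk would use $x,e,y,f$ periodically. So one of them is legal, and the four edges other than $x,y$ have total length at least $N$.

\medskip\noindent
{\bf Case 3: edges $a,a'$ from $E_1$ to $E_2$ and $b,b'$ from $E_2$ to $E_1$.} Write the walk as $\cdots E_1x_iE_2y_iE_1x_{i+1}E_2y_{i+1}\cdots$ with $x_i\in\{a,a'\}$ and $y_i\in\{b,b'\}$. Condition \eqref{eq:G} with $Z=E_2y_iE_1$ shows that
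\begin{equation}\label{eq:short}
|x_{i+1}|<N\quad\Longrightarrow\quad y_i\neq y_{i+1}.
\end{equation}

Suppose that $|a|<N$ and $|a'|<N$. By \eqref{eq:short}, $y_{i+2}=y_i$ for all $i$. If $x_{i+3}=x_{i+1}$ for some $i$, then \eqref{eq:G} is violated by
$$Z=E_2y_iE_1x_{i+1}E_2y_{i+1}E_1,\qquad V=x_{i+2}.$$
Hence $x_{i+3}\neq x_{i+1}$ for all $i$. The walk is then eventually periodic, a contradiction.

We may therefore assume $|a'|\geq N$ and, by symmetry, $|b'|\geq N$. If $|a|\geq N$, we are done. Otherwise \eqref{eq:short} shows that $E_2(bE_1a)E_2$ or $E_1(aE_2b)E_1$ is legal. The four edges other than $a',b'$ then have total length at least $N$.
\end{proof}

\begin{theorem}\label{thm:3n}
Let $\uu$ be a sequence over any alphabet and let $n\geq1$. If $\uu$ is square-free, then $p_\uu(n)\geq3n$. If $\uu$ is overlap-free, then $p_\uu(n)\geq3n-3$.
\end{theorem}
\begin{proof}
We may assume that $\uu$ is recurrent. Let $\uu$ be square-free and assume $p(n)\geq3n$, which holds for $n=0$. If $s(n)\geq3$, then $p(n+1)\geq3n+3$. If $s(n)\leq2$, the same bound follows from Lemma \ref{lem:gap} and Proposition \ref{pro:three} with $N=n+1$.

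For overlap-free sequences, start the induction at $n=1$ and take $N=n$.
\end{proof}

\section{Complexity of $\alpha$-free sequences for $\alpha\geq3$}\label{sec:one}

Throughout this section $\uu$ is recurrent and aperiodic, and
$$c(\alpha)=\frac1{\alpha-2}+\frac2{\alpha-1}.$$
On $[3,2+\tau]$ this function decreases from $2$ to $\frac{5-\sqrt5}2$. Only the lengths with $s(n)=1$ will therefore require attention. The next lemma is a standard description of such lengths, see \cite{Ca97,Heinis}.

\begin{lemma}\label{lem:eight}
Let $s(n)=1$ and let $w$ be the right special factor of length $n$.
\begin{enumerate}
\item If $w$ is not bispecial, then $s(n+1)=1$.
\item If $w$ is bispecial, then $\Gamma_n$ consists of two cycles $R,R'$ that meet only at $w$, and $p(n+1)=|R|+|R'|$. The paths $RR'$ and $R'R$ are legal, and so is at least one of $RR$ and $R'R'$. If both of the latter are legal, then $s(n+1)=2$. Otherwise $s(n+1)=1$.
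\end{enumerate}
\end{lemma}
\begin{proof}
Every right special factor of length $n+1$ is a left extension of $w$ and has two right extensions. This gives Item 1.

In Item 2, the shape of $\Gamma_n$ follows from \eqref{eq:degrees}. The walk uses both cycles infinitely often, and by aperiodicity it does not simply alternate between them. The left extensions of $w$ are the last edges of $R$ and $R'$. Such an edge is right special if and only if its cycle can be followed by both cycles.
\end{proof}

The following statement is known, see \cite{Van,Ca08} for Sturmian sequences. We prove it by the growth argument of \cite{DvPe}.

\begin{proposition}\label{pro:forever}
If $s(n)=1$ for all large $n$, then $E^*(\uu)\geq2+\tau$.
\end{proposition}
\begin{proof}
For a large $n$, the unique shortest path in $\Gamma_n$ from the left special vertex to the right special vertex spells a bispecial factor $b_0$.

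Suppose that a bispecial factor $b_j$ with $|b_j|\geq n$ has been defined, and let $R,R'$ be its two cycles. By Lemma \ref{lem:eight}, we can name them so that $RR$ is legal and $R'R'$ is not. The factor $b_{j+1}$ spelled by $R$ is bispecial, since $RR$, $RR'$ and $R'R$ are legal. Its length is $|b_j|+|R|$. Its consecutive occurrences are at distances $|R|$ and $|R|+|R'|$, so these are the lengths of its two cycles.

Let $m_j\leq M_j$ be the lengths of the cycles of $b_j$. We have shown that $m_{j+1}\leq M_j$ and $M_{j+1}=m_j+M_j$. By induction, $m_j\leq K\tau^j$ and $M_j\leq K\tau^{j+1}$ for a constant $K$. As $|b_j|<p(|b_j|+1)=m_j+M_j$, we obtain
$$\liminf_{j\to\infty}\frac{|b_{j+1}|}{|b_j|}\leq\limsup_{j\to\infty}|b_j|^{1/j}\leq\tau.$$
The path $RR$ spells a factor with period $|R|$ and exponent
$$2+\frac{|b_j|}{|R|}=2+\frac1{|b_{j+1}|/|b_j|-1}.$$
The lengths of these factors tend to infinity, so $E^*(\uu)\geq2+\frac1{\tau-1}=2+\tau$.
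\end{proof}

Consequently, in an $\alpha$-free sequence with $\alpha<2+\tau$, every run of lengths with $s(n)=1$ comes to an end. We now examine the last length of such a run.

\begin{proposition}\label{pro:end}
Let $\uu$ be $\alpha$-free with $\alpha\geq3$, and let $s(n)=1<s(n+1)$. Denote by $U\leq V$ the lengths of the two cycles of $\Gamma_n$. Then
$$U>\frac n{\alpha-2},\qquad V>\frac{2n}{\alpha-1},$$
and $s(m)\geq2$ for $n<m\leq n+U$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:eight}, the right special factor $w$ is bispecial and all four products of the two cycles are legal. Let $z$ and $z'$ be the factors spelled by the cycles, with $|z|=n+U$ and $|z'|=n+V$. Both begin and end with $w$.

Running twice through the shorter cycle gives a factor of length $n+2U$ with period $U$. Hence $n+2U<\alpha U$, which is the first inequality.

If $U>n$, then $V>n\geq\frac{2n}{\alpha-1}$. Assume now $U\leq n$. Then $U<V$, as otherwise $z$ and $z'$ would be equal, both being covered by their prefix $w$ and their suffix $w$. The word $w$ has period $U$, so its prefix $w'$ of length $n-U$ is also its suffix. Number the positions of $z'$ from zero. Then $w'$ occurs at position $U$, as a suffix of the first $w$, and at position $V$, as a prefix of the second $w$. Property 1 and $\alpha$-freeness give
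\begin{equation}\label{eq:second}
(n-U)+(V-U)<\alpha(V-U).
\end{equation}
Equivalently, $(\alpha-1)V>n+(\alpha-2)U$, and the right-hand side exceeds $2n$.

Finally, $z$ and $z'$ are right special and their suffixes of length $n+1$ differ. Their suffixes of length $m$ are thus two distinct right special factors whenever $n<m\leq n+U$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $3\leq\alpha<2+\tau$. Every $\alpha$-free sequence, over any alphabet, satisfies $p(n)>c(\alpha)(n-1)$ for all $n\geq1$. Every cube-free sequence satisfies $p(n)\geq2n$.
\end{theorem}
\begin{proof}
We may assume that the sequence is recurrent. Put $c=c(\alpha)\in(1,2]$. We prove $p(m+1)>cm$ by induction on $m$, the case $m=0$ being trivial.

If $s(m)\geq2$, then $p(m+1)\geq p(m)+2>cm$. If $s(m)=1$, Proposition \ref{pro:forever} provides $n\geq m$ such that $s(m)=\dots=s(n)=1<s(n+1)$. By Proposition \ref{pro:end},
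$$p(m+1)=U+V-(n-m)>cn-(n-m)\geq cm.$$

For $\alpha=3$, Proposition \ref{pro:end} gives $V\geq U\geq n+1$, so in the second case $p(m+1)\geq2m+2$. The same induction, started from $p(0)\geq0$, then yields $p(n)\geq2n$.
\end{proof}

\section{Power-free sequences with few factors}\label{sec:constr}

We now show that the lower bounds cannot be improved. The sequences constructed here depend on the length at which the complexity is to be small.

\begin{proposition}\label{pro:upperSquare}
We have $p_{6,2}(n)\leq3n$ and $p_{3,2}(n)\leq3n+O(1)$.
\end{proposition}
\begin{proof}
Let $w$ be a square-free word of length $n-1$ over $\{\tt3,4,5\}$, write $\TT=T_0T_1T_2\cdots$, and put
$$\xx=wT_0\,wT_1\,wT_2\cdots.$$
A square in $\xx$ cannot lie inside $w$, so erasing the letters $\tt3,4,5$ would turn it into a square in $\TT$. Hence $\xx$ is square-free. A factor of length $n$ contains exactly one letter from $\{\tt0,1,2\}$, and it is determined by this letter and its position. Thus $p_\xx(n)\leq3n$.

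Let $h$ be the morphism from Theorem \ref{thm:Bra} and $L$ its length. Given $m$, build $\xx$ for the length $\lceil m/L\rceil+1$. The ternary sequence $h(\xx)$ is square-free, and \eqref{eq:uniform} gives $p_{h(\xx)}(m)\leq3m+6L$.
\end{proof}

For $\alpha>3$ we make both inequalities of Proposition \ref{pro:end} nearly tight. We first work over seven letters and keep a small margin, which is needed later to pass to two letters.

\begin{lemma}\label{lem:seven}
Let $3<\alpha<4$. For every sufficiently large $n$ there is a sequence $\xx$ over seven letters such that
\begin{enumerate}
\item $p_\xx(n+1)\leq c(\alpha)(n+2)+3$;
\item every factor of $\xx$ with period $q$ has length at most $\alpha q-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
$$U=\Bigl\lceil\frac{n+2}{\alpha-2}\Bigr\rceil,\qquad \ell=n-U,\qquad W=\Bigl\lceil\frac{\ell+2}{\alpha-1}\Bigr\rceil,\qquad C=U-\ell.$$
Since $1<\alpha-2<2$, all four numbers are at least $2$ for large $n$. Note that $n=2\ell+C$.

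Let $y$ be a square-free word of length $C$ over $\{\tt0,1,2\}$. Let $r$ be the word of length $W$ formed by the letter $\tt6$ followed by a square-free word over $\{\tt3,4,5\}$. Denote by $g_0$ and $g_1$ the prefixes of $r^\omega$ of lengths $\ell$ and $\ell+W$. Then $g_0$ is both a prefix and a suffix of $g_1$.

Take a two-sided overlap-free binary sequence $(t_i)_{i\in\mathbb Z}$, which exists by compactness, and consider
$$\cdots g_{t_{-1}}\,y\,g_{t_0}\,y\,g_{t_1}\,y\cdots.$$
We prove both claims for this two-sided sequence. Any right half of it can then serve as $\xx$.

\medskip\noindent
1. Each copy of $y$ is the middle of an occurrence of the word $g_0yg_0$, which has length $n$. Two consecutive such occurrences span the word $g_0yg_0yg_0$ of length $n+U$ or the word $g_0yg_1yg_0$ of length $n+U+W$. Every factor of length $n+1$ lies in one of these two words. Their number is therefore at most
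$$2U+W\leq\frac{n+2}{\alpha-1}+\frac{2\alpha-3}{\alpha-1}\,U+1\leq c(\alpha)(n+2)+3.$$

\medskip\noindent
2. Let $z$ be a factor with period $q$. Adjacent letters of the sequence are distinct, which settles $q=1$. For $q\geq2$ we have $2q\leq\alpha q-2$, so we may assume $|z|\geq2q+1$. In particular, $z$ does not lie inside $y$.

Suppose that $z$ lies inside $g_1$. Since it contains a square, it contains the letter $\tt6$. By Property 2, $W$ divides $q$. Hence $|z|\leq\ell+W\leq\alpha W-2\leq\alpha q-2$.

Otherwise $z$ contains two adjacent letters of which exactly one belongs to $\{\tt0,1,2\}$. Denote by $y^{(i)}$ the copy of $y$ that follows $g_{t_i}$. By Property 2, the shift by $q$ maps some $y^{(i)}$ onto some $y^{(i+k)}$ with $k\geq1$, and both copies meet $z$. In particular $q\geq U$.

Choose $j$ and $m\geq0$ with $j\leq i\leq j+m$ so that $t_e=t_{e+k}$ holds for $j<e\leq j+m$ and fails for $e=j$ and $e=j+m+1$. This is possible, and $m\leq k$, because $(t_i)$ is overlap-free. The shift by $q$ also maps $y^{(j)}$ onto $y^{(j+k)}$, so
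$$q=\sum_{e=j+1}^{j+k}\bigl(|g_{t_e}|+C\bigr).$$
Consider the maximal interval around $y^{(i)}$ on which the sequence agrees with its shift by $q$. It starts $\ell$ letters before $y^{(j)}$ and ends $\ell$ letters after $y^{(j+m)}$, since at the next position on either side a letter of $y$ is compared with a letter of $r$. Its length is
$$2\ell+C+\sum_{e=j+1}^{j+m}\bigl(|g_{t_e}|+C\bigr)\leq n+q.$$
This interval contains the first $|z|-q$ positions of $z$. Hence
$$|z|\leq2q+n\leq2q+(\alpha-2)U-2\leq\alpha q-2.\qedhere$$
\end{proof}

\begin{proposition}\label{pro:upperAlpha}
For $3<\alpha<4$ we have $p_{2,\alpha}(n)\leq c(\alpha)n+O(1)$.
\end{proposition}
\begin{proof}
Choose $21$ distinct factors of the Thue--Morse sequence that have equal length and begin with $\tt0$. Each can be extended by at most two letters to a factor ending in $\tt1$. Seven of these extensions have the same length. Their images under $\mu$ are seven distinct overlap-free words ${\tt0}v_a{\tt0}$ of equal length, where $a\in\{\tt0,\dots,6\}$ and $v_a$ begins and ends with $\tt1$. Define
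$$h(a)={\tt000}\,v_a.$$
This morphism is injective and $L$-uniform for some $L$. In any image under $h$, the word $\tt000$ occurs only at the beginnings of the blocks $h(a)$.

Let $\xx$ be as in Lemma \ref{lem:seven}. We claim that $h(\xx)$ is $\alpha$-free. Suppose that a factor $z$ has period $q$ and $|z|\geq\alpha q$. Neither $\tt0000$ nor $\tt111$ occurs, so $q\geq2$ and $|z|\geq3q+1\geq2q+3$.

If $z$ avoids $\tt000$, then it lies in some ${\tt00}v_a{\tt00}$. Deleting its first and last letter gives a factor of ${\tt0}v_a{\tt0}$ with period $q$ and length at least $2q+1$, which is impossible.

Thus $z$ contains $\tt000$, and Property 2 gives $q=Lq'$ for an integer $q'$. The complete blocks inside $z$ form the image of a factor of $\xx$ with period $q'$ and length greater than $|z|/L-2\geq\alpha q'-2$. This contradicts Lemma \ref{lem:seven} and proves the claim.

For a large $m$, apply the lemma with $n=\lceil m/L\rceil$. By \eqref{eq:uniform}, we get $p_{h(\xx)}(m)\leq c(\alpha)m+9L$.
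\end{proof}

\section{Minimal complexity of power-free sequences}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\tau=\frac{1+\sqrt5}2$.
\begin{enumerate}
\item For $d\geq3$ we have $3n\leq p_{d,2}(n)\leq3n+O(1)$. Moreover, $p_{d,2}(n)=3n$ if $n$ is a power of two, and for all $n\geq1$ if $d\geq6$. No square-free sequence is minimal.
\item For $d\geq2$ and $\frac52<\alpha\leq3$ we have $p_{d,\alpha}(n)=2n$ for all $n\geq1$, and a minimal sequence exists.
\item For $d\geq2$ and $3<\alpha<2+\tau$ we have
$$p_{d,\alpha}(n)=\Bigl(\frac1{\alpha-2}+\frac2{\alpha-1}\Bigr)n+O(1),$$
and no minimal sequence exists.
\end{enumerate}
\end{theorem}
\begin{proof}
1. The values of $p_{d,2}(n)$ follow from Theorem \ref{thm:3n}, Proposition \ref{pro:upperSquare} and the equality $p_\TT(2^i)=3\cdot2^i$. A minimal sequence would have $p(1)=3$, so it would be ternary and minimal also for $d=3$. By Theorem \ref{thm:ShSh}, $\TT$ would then be minimal for $d=3$. But $p_\TT(n)=\frac{10}3n$ for $n=3\cdot2^i$, and this exceeds $p_{3,2}(n)$ for large $i$.

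\medskip\noindent
2. An $\alpha$-free sequence is cube-free, so Theorem \ref{thm:lower} gives the lower bound. The sequence from Theorem \ref{thm:Rote} attains it for all $n$.

\medskip\noindent
3. The formula follows from Theorem \ref{thm:lower} and Proposition \ref{pro:upperAlpha}. Suppose that a minimal sequence exists. After passing to a recurrent sequence whose factors occur in it, we may assume that it is recurrent. Its complexity is $cn+O(1)$ with $c=c(\alpha)<2$, so $s(n)=1$ infinitely often.

By Proposition \ref{pro:forever}, there are infinitely many $n$ with $s(n)=1<s(n+1)$. For each of them, Proposition \ref{pro:end} gives
$$2U\leq p(n+U+1)-p(n+1)=cU+O(1)\qquad\text{with } U>\frac n{\alpha-2}.$$
This is impossible for large $n$. (The last step is a special case of the result of Heinis \cite{Heinis} that $p(n)/n$ cannot converge to a number in $(1,2)$.)
\end{proof}

\begin{remark}
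The slope $\lim p_{d,\alpha}(n)/n$ is discontinuous at the critical exponent of the Fibonacci sequence. As $\alpha$ increases to $2+\tau$, it tends to $\frac{5-\sqrt5}2\approx1.382$, while at $\alpha=2+\tau$ it equals $1$. Some approximate values are:
$$\begin{array}{c|c|c|c|c|c|c}
\alpha&3&3.2&3.4&3.5&3.6&2+\tau\\\hline
\text{slope}&2&1.742&1.548&1.467&1.394&1
\end{array}$$
\end{remark}

This jump shows that the Fibonacci sequence has the least asymptotic critical exponent in a class much larger than that of Sturmian sequences.

\begin{corollary}
If $\liminf p_\uu(n)/n\leq\frac{5-\sqrt5}2$, then $E^*(\uu)\geq2+\tau$.
\end{corollary}
\begin{proof}
Suppose that $E^*(\uu)<\alpha$ for some $\alpha\in[3,2+\tau)$. Then all factors with an exponent at least $\alpha$ have length at most some $K$. As before, we may assume that $\uu$ is recurrent, and it is aperiodic.

The proof of Proposition \ref{pro:end} uses $\alpha$-freeness twice. For $n>K$ the first use remains valid. The second one, inequality \eqref{eq:second}, remains valid unless $n-U\leq K$, in which case $U+V\geq2n-2K$. In either case $U+V\geq c(\alpha)n-2K$.

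The induction in Theorem \ref{thm:lower}, started at $m=K+1$, now gives $p_\uu(n)\geq c(\alpha)n-O(1)$. This is a contradiction, because $c(\alpha)>\frac{5-\sqrt5}2$.
\end{proof}

\section{Comments}

The conjecture of Shallit and Shur fails because the ratio $p_\TT(n)/n$ oscillates between $3$ and $\frac{10}3$. Theorem \ref{thm:3n} shows that part of it is nevertheless true. No square-free sequence, over any alphabet, has fewer factors than $\TT$ at a length $2^i$, and none has a smaller value of $\liminf p(n)/n$.

We do not know the infimum of $\limsup p(n)/n$ over square-free sequences. It lies in $[3,\frac{10}3]$, and the value $\frac{10}3$ would be an asymptotic form of the conjecture. The exact bounded term in $p_{3,2}(n)$ also remains to be found.

Theorem \ref{thm:main} does not cover the exponents $2<\alpha\leq\frac52$. For $d\geq3$ and $2.4808\ldots<\alpha\leq\frac52$, the sequence of complexity $2n+1$ from \cite{ShSh} and Theorem \ref{thm:lower} give $2n\leq p_{d,\alpha}(n)\leq2n+1$. For the smaller exponents above $2$ and $d\geq3$, our results only place $p_{d,\alpha}(n)$ between $2n$ and $3n+O(1)$. The induction of Section \ref{sec:square} reduces the search for a sharp lower bound to the graphs of Proposition \ref{pro:three}. The difficulty is that the walks in these graphs may then contain squares.

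\end{document}
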